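\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CVaR}{{\rm CVaR}}
\newcommand{\done}{\hfill $\Box$}

\begin{document}

\begin{center}
{\LARGE \bf Consistent Scoring Functions \\[2mm] Without Derivatives}

\bigskip
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Gneiting (2011) showed that a sufficiently smooth scoring function is
consistent for an expectile precisely when it is an asymmetrically
weighted Bregman function.  Savage's theorem for the mean is a special
case.  The standard proof differentiates the score, applies Osband's
principle and integrates.  I give a short, self-contained proof in
which the score is never differentiated and the only integrals are
expectations.  On a two-point distribution the asymmetric weight can
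be absorbed into the probabilities.  One pair of inequalities and a
telescoping sum then show that the unweighted scores of any two
forecasts differ by an affine function of the observation, which is
the Bregman property.  The converse follows from the three-point
identity.  The argument proves more than the original theorem, as it
needs no differentiability, and continuity only at the endpoints of
the domain.  Brief proofs of the companion results on ratios of
expectations, quantiles and conditional value-at-risk are included.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A forecaster who is asked for a particular feature of her predictive
distribution should not gain by reporting something else.  Scoring
functions that guarantee this are called consistent for the feature.
Anyone who compares point forecasts thus needs to know which scoring
functions these are.

\subsection{Scoring functions for expectiles}

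Gneiting (2011) answers the question for means, weighted means,
quantiles and expectiles.  I take the main theorem of that paper to be
its characterization for expectiles, Theorem 3.4 (all theorem numbers
refer to arXiv:0912.0902).  Under smoothness assumptions, it
identifies the consistent scoring functions for the $\tau$-expectile
as
\begin{equation} \label{eq:main}
S(x,y) = |\one(x \geq y) - \tau| \,
\bigl( \phi(y) - \phi(x) - \phi'(x)(y-x) \bigr),
\end{equation}
where $x$ is the forecast, $y$ the observation, and $\phi$ a convex
function with subgradient $\phi'$.  At $\tau = \frac12$ this is the
theorem of Savage (1971) for the mean.  The purpose of this paper is
to give a simpler proof.

\subsection{Earlier proofs}

The substantial half of the theorem is the necessity of
(\ref{eq:main}).  Gneiting obtains it from the principle of Osband
(1985).  First order conditions at two-point distributions show that
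the derivative of the score is an identification function times a
factor $h(x)$.  Then $\phi$ is built by integrating $h$ twice, and $S$
is recovered by integration by parts.  Later work has widened the
scope of this method, while retaining Lipschitz or differentiability
assumptions (Steinwart, Pasin, Williamson and Zhang 2014; Fissler and
Ziegel 2016; Taggart 2022).

For means and ratios of expectations there is a second route, through
convex analysis, which dispenses with smoothness and covers vectors
(Abernethy and Frongillo 2012; Frongillo and Kash 2015).  Expectiles
with $\tau \neq \frac12$ are not functionals of this type.  The
closest relative of our key step is the fact that either component of
a proper scoring rule for a binary event determines the other, up to a
constant and boundary values.  Pruss (2026, Lemma 1), who regards this
as likely folklore, proves it from Savage's representation, the
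absolute continuity of convex functions and a differential equation.
We use a telescoping sum instead, and obtain Savage's representation
as a consequence.

Sufficiency has been proved by a direct computation of expected scores
(Gneiting 2011; Brehmer 2017), and by representing (\ref{eq:main}) as
a Stieltjes mixture of elementary scores (Ehm, Gneiting, Jordan and
Kr\"uger 2016).  The latter authors quote the necessity part from
earlier work.

Several of our ingredients are borrowed.  Two-point distributions are
the test cases of Savage and Osband.  Moving a weight from the score
to the distribution is the idea of Gneiting's Theorem 2.7, where the
weight depends on the observation alone.  Trapping an increment
between two optimality inequalities is familiar from mechanism design
(Myerson 1981).  What I have not seen elsewhere is the reduction of
the expectile theorem to the case of the mean, and the direct proof of
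Theorem \ref{th:two}.

\subsection{Plan of the paper}

Section \ref{sec:theory} fixes the setting and states a two-point
criterion for Bregman functions.  Section \ref{sec:examples} contains
the main result, Theorem \ref{th:expectiles}, followed by the
remaining theorems of Gneiting's Section 3.  Section
\ref{sec:discussion} concludes.  The proofs are in Appendix A and rely
on no result from the literature above.  The first two of them make up
the complete proof of the main theorem.

\section{A two-point approach to consistency} \label{sec:theory}

\subsection{Setting}

Let $I \subseteq \real$ be an interval with more than one point.  A
{\em scoring function}\/ is a map $S : I \times I \to [0,\infty)$ that
is measurable in its second argument.  A {\em functional}\/ $T$
assigns a point or a subset $T(F)$ of $I$ to each member $F$ of a
class $\mathcal F$ of distributions on $I$.  We call $S$ {\em
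consistent}\/ for $T$ relative to $\mathcal F$ if, for each $F \in
\mathcal F$, every element of $T(F)$ minimizes $x \mapsto \E_F \,
S(x,Y)$.  If there are no other minimizers, $S$ is {\em strictly
consistent}, and if such an $S$ exists, $T$ is {\em elicitable}.

We use two assumptions.
\begin{itemize}
\item[(S0)] $S \geq 0$, and $S(y,y) = 0$ for all $y \in I$.
\item[(E)] For each $y$, the function $x \mapsto S(x,y)$ is continuous
at those endpoints of $I$ that belong to $I$.
\end{itemize}
Gneiting assumes (S0), continuity in $x$ throughout $I$, and
continuous differentiability in $x$ off the diagonal.  His conditions
imply (E), which is void when $I$ is open.

\subsection{Bregman functions}

Let $\phi : I \to \real$ be convex.  A function $\phi' : I \to \real$
is a {\em subgradient}\/ of $\phi$ if
\[
B_\phi(x,y) = \phi(y) - \phi(x) - \phi'(x)(y-x)
\]
is nonnegative, and then $B_\phi$ is a {\em Bregman function}.  It is
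convex in $y$ and vanishes at $y = x$, which is its only zero if
$\phi$ is strictly convex.  Expanding both sides verifies the {\em
three-point identity}\/ (Chen and Teboulle 1993),
\begin{equation} \label{eq:three}
B_\phi(x,y) - B_\phi(t,y)
= B_\phi(x,t) + \bigl( \phi'(t) - \phi'(x) \bigr)(y-t).
\end{equation}
Thus the scores of two forecasts differ by an affine function of $y$.
The next result is proved by recovering this property from a weak form
of consistency for the mean.

\begin{theorem} \label{th:two}
Let $B : I \times I \to [0,\infty)$ satisfy {\rm (S0)} and {\rm (E)}.
Suppose that, for all $a < b$ in $I$ and all $t \in [a,b]$, the
function
\begin{equation} \label{eq:two}
x \longmapsto (b-t) \, B(x,a) + (t-a) \, B(x,b)
\end{equation}
attains its minimum over $[a,b]$ at $x = t$.  Then $B$ is a Bregman
function.
\end{theorem}

The hypothesis involves only forecasts between the two atoms $a$ and
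$b$.  This is what makes it applicable to expectiles: such a forecast
is never below $a$ or above $b$, so each atom carries a fixed weight.

\section{Examples} \label{sec:examples}

\subsection{Expectiles and expectations}

For $\tau \in (0,1)$ put
\[
w(x,y) = |\one(x \geq y) - \tau|.
\]
If $F$ has a finite first moment, its {\em $\tau$-expectile}\/ (Newey
and Powell 1987) is the unique $t \in I$ with
\begin{equation} \label{eq:expectile}
\E_F \, [ \, w(t,Y)(Y-t) \, ] = 0.
\end{equation}
The following is Gneiting's Theorem 3.4, with (E) in place of his
smoothness assumptions.

\begin{theorem}[Gneiting] \label{th:expectiles}
Fix $\tau \in (0,1)$.
\begin{enumerate}
\item[\rm (a)] Relative to the distributions on $I$ with a finite
first moment, the $\tau$-expectile is elicitable.
\item[\rm (b)] Let $S$ satisfy {\rm (S0)} and {\rm (E)}.  For $S$ to
be consistent for the $\tau$-expectile relative to the distributions
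with compact support in $I$, it is necessary and sufficient that $S =
w B_\phi$ for a Bregman function $B_\phi$.
\item[\rm (c)] For strictly convex $\phi$, the score $w B_\phi$ is
strictly consistent relative to the distributions under which $Y$ and
$\phi(Y)$ are integrable.
\end{enumerate}
\end{theorem}

When $\tau = \frac12$ the weight is constant and the expectile is the
mean, so Savage's theorem (Gneiting's Theorem 3.1) is included.

Condition (E) cannot be omitted.  On $I = [0,\infty)$ let $B(x,y) =
(x-y)^2 + \one(x=0) \, y^2$.  The score $wB$ is consistent, because
the extra penalty falls on the forecast $0$ alone, which is the
expectile only if $Y = 0$ almost surely.  Yet $B(0,y) - B(1,y)$ is not
affine in $y$, so $B$ is not a Bregman function.

\subsection{Ratios of expectations}

Let $r : I \to \real$ and $s : I \to (0,\infty)$ be measurable, and
let $T(F) = \E_F \, r(Y) / \E_F \, s(Y)$.  It is understood that $r/s$
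takes its values in $I$, as it must if $T$ is to map point masses into
$I$.

\begin{theorem}[Gneiting] \label{th:ratio}
Consider distributions under which $r$ and $s$ are integrable.
\begin{enumerate}
\item[\rm (a)] Relative to these distributions, $T$ is elicitable.
\item[\rm (b)] If $\phi$ is (strictly) convex with subgradient
$\phi'$, then
\begin{equation} \label{eq:ratio}
S(x,y) = u(y) - s(y) \, \phi(x) - \phi'(x) \bigl( r(y) - x \, s(y) \bigr)
\end{equation}
is (strictly) consistent for $T$ relative to those under which the
function $u$ is also integrable.
\item[\rm (c)] Let $r(y) = y \, s(y)$, and let $S$ satisfy {\rm (S0)}
and {\rm (E)}.  Then $S$ is consistent for $T$ relative to those with
compact support precisely when $S(x,y) = s(y) B_\phi(x,y)$ for a
Bregman function $B_\phi$.
\end{enumerate}
\end{theorem}

In part (b) the score may be negative.  Gneiting's Theorem 3.2 is the
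case $u(y) = s(y)\phi(y) + \phi'(y)(r(y) - y s(y))$.  It also assumes
that $Y s(Y)$ is integrable in part (a), and that $s$ is continuous in
part (c).  The calculation for part (b) is the same as his.

\subsection{Quantiles}

For $\alpha \in (0,1)$, the {\em $\alpha$-quantile}\/ of $F$ is the
set of all $t$ with $F(t-) \leq \alpha \leq F(t)$.  The next result,
Gneiting's Theorem 3.3, goes back to Thomson (1979) and Saerens
(2000).  For treatments under weak conditions see Schervish, Kadane
and Seidenfeld (2012) and Grant and Gneiting (2013).  I claim no
novelty here, and include a proof because dividing out the weight
again settles necessity in a few lines.

\begin{theorem}[Thomson, Saerens] \label{th:quantiles}
Fix $\alpha \in (0,1)$.
\begin{enumerate}
\item[\rm (a)] Relative to all distributions on $I$, the
$\alpha$-quantile is elicitable.
\item[\rm (b)] Let $S$ satisfy {\rm (S0)}.  For $S$ to be consistent
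for the $\alpha$-quantile relative to the distributions with compact
support in $I$, it is necessary and sufficient that
\begin{equation} \label{eq:GPL}
S(x,y) = \bigl( \one(x \geq y) - \alpha \bigr) \bigl( g(x) - g(y) \bigr)
\end{equation}
for a nondecreasing function $g$.
\item[\rm (c)] For strictly increasing $g$, this score is strictly
consistent relative to the distributions under which $g(Y)$ is
integrable.
\end{enumerate}
\end{theorem}

\subsection{Conditional value-at-risk}

Write $q_\beta(F)$ for the smallest $\beta$-quantile of $F$, and for
$\alpha \in (0,1)$ let
\[
\CVaR_\alpha(F) = \frac{1}{1-\alpha} \int_\alpha^1 q_\beta(F) \, {\rm d}\beta.
\]

\begin{theorem}[Gneiting] \label{th:CVaR}
Suppose that $\mathcal F$ includes every finitely supported
distribution on $I$, or every finite mixture of compactly supported,
absolutely continuous distributions on $I$.  Then no scoring function
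is strictly consistent for $\CVaR_\alpha$ relative to $\mathcal F$.
\end{theorem}

Like the original proof of Gneiting's Theorem 3.5, ours rests on
Osband's observation that an elicitable functional has convex level
sets.  The original evaluates the functional at a mixture with five
atoms and sketches the absolutely continuous case.  A scaling argument
treats both cases at once and requires only a sign.

\section{Discussion} \label{sec:discussion}

The simplification has two sources.  The asymmetric weight is removed
before any analysis begins, so that means, weighted means and
expectiles become a single problem.  Furthermore, the convex function
need not be constructed: it is the unweighted score $B(x_0,\cdot)$ of
any fixed forecast $x_0$.  The first order conditions, the factor $h$,
the double integral and the integration by parts are all replaced by
inequality (\ref{eq:key}) below and the limit $q^{1/n} \to 1$.

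As a result, the characterization also applies to discontinuous
scores, such as the elementary scores of Ehm et al.~(2016), which
correspond to $\phi(y) = \max(y-\theta,0)$.  On an open interval,
formula (\ref{eq:main}) lists every scoring function that satisfies
(S0) and is consistent for the $\tau$-expectile, and it is enough to
check consistency on distributions carried by at most two points.

\section*{Appendix A: Proofs}

{\em Proof of Theorem \ref{th:two}.}  Let $x < z$ be interior points
of $I$.  We show that
\[
D(y) = D_{xz}(y) = B(z,y) - B(x,y)
\]
is affine.  Fix $b \in I$ with $b > z$, and for $a \in I$ with $a \leq
x$ put $k(a) = (D(a) - D(b))/(b-a)$.  The chord of $D$ over $[a,b]$ is
\[
t \longmapsto \frac{(b-t) D(a) + (t-a) D(b)}{b-a} = D(b) + (b-t) \, k(a).
\]
By hypothesis it is nonnegative at $t = x$ and nonpositive at $t = z$,
that is,
\begin{equation} \label{eq:key}
(b-z) \, k(a) \; \leq \; -D(b) \; \leq \; (b-x) \, k(a).
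\end{equation}
The middle term does not involve $a$.  Hence
\[
k(a') \leq q \, k(a) \quad \mbox{for all } a, a' \leq x,
\qquad \mbox{where } q = \frac{b-x}{b-z}.
\]
Now cut $[x,z]$ at the points $b - (b-x) \, q^{-j/n}$, $0 \leq j \leq
n$, and apply this inequality to each of the $n$ pieces in place of
$[x,z]$.  Each piece has the ratio $q^{1/n}$, and the functions $k$ of
the pieces add up to that of $[x,z]$.  Summing gives $k(a') \leq
q^{1/n} k(a)$, and so $k(a') \leq k(a)$.  As $a$ and $a'$ are
arbitrary, $k$ is constant.

Thus the graph of $D$ over $\{ y \in I : y \leq x \}$ lies on a line,
and this line passes through $(b,D(b))$ for every $b > z$.  In other
words, $D$ is affine on $I \setminus (x,z]$.  The hypothesis is
invariant under reflection of the real line, so $D$ is affine on $I
\setminus [x,z)$ too, and therefore on $I \setminus (x,z)$.  If $x < y
< z$, both terms in $D_{xz} = D_{xy} + D_{yz}$ are then affine on $(I
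\setminus (x,z)) \cup \{y\}$, which puts $(y,D(y))$ on the same line.
So $D$ is affine on $I$.

Finally, fix an interior point $x_0$ and let $\phi = B(x_0,\cdot)$.
The function $\ell_x = \phi - B(x,\cdot)$ is affine for interior $x$,
and by (E) it is affine for an endpoint $x \in I$, as a pointwise
limit of affine functions.  By (S0) we have $\ell_x \leq \phi$, with
equality at $x$.  Hence $\phi = \max_x \ell_x$ is convex, the slope
$\phi'(x)$ of $\ell_x$ defines a subgradient, and $B(x,y) = \phi(y) -
\ell_x(y) = B_\phi(x,y)$.  \done

\bigskip
{\em Proof of Theorem \ref{th:expectiles}.}  For necessity in part
(b), put $B = S/w$, which inherits (S0) and (E).  Given $a < b$ and $t
\in [a,b]$, let $F$ have masses proportional to $(b-t)/(1-\tau)$ at
$a$ and $(t-a)/\tau$ at $b$.  By (\ref{eq:expectile}) its expectile is
$t$.  For $x \in [a,b]$ we have $S(x,a) = (1-\tau) B(x,a)$ and $S(x,b)
= \tau B(x,b)$, so $\E_F \, S(x,Y)$ is a positive multiple of
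(\ref{eq:two}).  Theorem \ref{th:two} shows that $B$ is a Bregman
function.

Conversely, let $S = wB$ with $B = B_\phi$, and let $Y$ and $\phi(Y)$
be integrable under $F$, as they are when $F$ has compact support in
$I$.  Let $t$ be the expectile of $F$.  Multiplying (\ref{eq:three})
by $w(t,y)$ gives
\[
S(x,y) - S(t,y) = \bigl( \phi'(t) - \phi'(x) \bigr) \, w(t,y)(y-t) + R(y),
\]
where
\[
R(y) = w(t,y) \bigl( B(x,t) - B(x,y) \bigr) + w(x,y) \, B(x,y).
\]
Either the two weights in $R(y)$ are equal, or $y$ lies between $x$
and $t$, and then $0 \leq B(x,y) \leq B(x,t)$ by convexity.  In both
cases $R(y) \geq \min(\tau,1-\tau) \, B(x,t)$.  Taking expectations
and using (\ref{eq:expectile}), we get\footnote{The function $R$ is
the integrand that appears, spread over four integrals, in Gneiting's
calculation.  For $\phi(y) = y^2$ the resulting bound is in Farooq and
Steinwart (2019).}
\[
\E_F \, S(x,Y) - \E_F \, S(t,Y) \; \geq \; \min(\tau,1-\tau) \, B_\phi(x,t).
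\]
This proves sufficiency in part (b), and part (c).  Part (a) is the
case $\phi(y) = (1+y^2)^{1/2}$ of part (c).  \done

\bigskip
{\em Proof of Theorem \ref{th:ratio}.}  Let $t = T(F)$.  Substituting
$\E_F \, r(Y) = t \, \E_F \, s(Y)$ in the expectation of
(\ref{eq:ratio}) gives
\[
\E_F \, S(x,Y) - \E_F \, S(t,Y) = B_\phi(x,t) \, \E_F \, s(Y).
\]
This proves part (b) and, with $u = s\phi$, sufficiency in part (c).
For part (a) take $\phi(y) = (1+y^2)^{1/2}$ and $u = (r^2+s^2)^{1/2}$.
Then $u$ is integrable, and $S(x,y) = s(y) B_\phi(x,r(y)/s(y))$ is
nonnegative.

For necessity in part (c), put $B(x,y) = S(x,y)/s(y)$, and let $F$
have masses proportional to $(b-t)/s(a)$ at $a$ and $(t-a)/s(b)$ at
$b$.  Then $T(F) = t$, and $\E_F \, S(x,Y)$ is a positive multiple of
(\ref{eq:two}), so Theorem \ref{th:two} applies.  \done

\bigskip
{\em Proof of Theorem \ref{th:quantiles}.}  For necessity, put $B =
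S/w$ with $\tau = \alpha$.  Let $F$ have mass $\alpha$ at $a$ and
$1-\alpha$ at $b > a$.  Every $x \in [a,b]$ is an $\alpha$-quantile,
so the expected score $\alpha(1-\alpha)(B(x,a) + B(x,b))$ is constant
on $[a,b]$.  Evaluating it at $a$ and $b$, we find
\[
B(x,a) + B(x,b) = B(a,b) = B(b,a) \qquad (a \leq x \leq b).
\]
Thus $B$ is symmetric, and additive over adjacent intervals.  With
$x_0 \in I$ fixed and $g(y) = {\rm sign}(y-x_0) \, B(x_0,y)$, it
follows that $g(b) - g(a) = B(a,b) \geq 0$ for $a \leq b$, which is
(\ref{eq:GPL}).

Conversely, let $S$ be given by (\ref{eq:GPL}) with $g(Y)$ integrable,
let $t$ be an $\alpha$-quantile of $F$, and let $x > t$.  Then
\[
S(x,y) - S(t,y) = \bigl( \one(y \leq t) - \alpha \bigr) \bigl( g(x) - g(t) \bigr)
+ \one(t < y < x) \bigl( g(x) - g(y) \bigr),
\]
and both terms have nonnegative expectation.  If $g$ is strictly
increasing and both expectations vanish, then $F(x-) = F(t) = \alpha$,
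so $x$ is an $\alpha$-quantile.  The case $x < t$ follows on replacing
$Y$, $\alpha$ and $g(y)$ by $-Y$, $1-\alpha$ and $-g(-y)$.  This
proves parts (b) and (c), and $g = \arctan$ gives part (a).  \done

\bigskip
{\em Proof of Theorem \ref{th:CVaR}.}  After an increasing affine
change of variable we may assume that $[-2,2] \subseteq I$.  In the
first case let $Z = 1$ with probability $(1-\alpha)/2$, and $Z = -1$
otherwise.  In the second let $Z$ be uniform on
$[-1-\alpha,1-\alpha]$.  Either way the upper tail of mass $1-\alpha$
is symmetric about $0$, so the law $G_\epsilon$ of $\epsilon Z$
satisfies $\CVaR_\alpha(G_\epsilon) = 0$ for $0 \leq \epsilon \leq 1$.
Put
\[
H_\epsilon = \alpha \, G_1 + (1-\alpha) \, G_\epsilon.
\]
Suppose that $S$ is strictly consistent, and let $\epsilon > 0$, so
that $G_1$, $G_\epsilon$ and $H_\epsilon$ belong to $\mathcal F$.  The
forecast $0$ minimizes the expected score under $G_1$ and under
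$G_\epsilon$, and hence under $H_\epsilon$.  Therefore
$\CVaR_\alpha(H_\epsilon) = 0$.  Since $|\epsilon Z| \leq 2\epsilon$,
the quantiles of $H_\epsilon$ and $H_0$ differ by at most $2\epsilon$,
and so $\CVaR_\alpha(H_0) = 0$.  But $H_0$ has mass at most $\alpha$
below $0$ and positive mass above $0$.  Thus $q_\beta(H_0)$ is
nonnegative for $\beta > \alpha$ and positive for $\beta$ near $1$, a
contradiction.  \done

\section*{References}

\begin{list}{}{\itemsep 0mm \parsep 1mm \leftmargin 7mm \itemindent -7mm}

\item Abernethy, J.~D., and Frongillo, R.~M. (2012), ``A
Characterization of Scoring Rules for Linear Properties,'' {\em
Proceedings of Machine Learning Research}, 23, 27.1--27.13.

\item Brehmer, J.~R. (2017), ``Elicitability and its Application in
Risk Management,'' Master's thesis, University of Mannheim,
arXiv:1707.09604.

\item Chen, G., and Teboulle, M. (1993), ``Convergence Analysis of a
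Proximal-Like Minimization Algorithm Using Bregman Functions,'' {\em
SIAM Journal on Optimization}, 3, 538--543.

\item Ehm, W., Gneiting, T., Jordan, A., and Kr\"uger, F. (2016), ``Of
Quantiles and Expectiles: Consistent Scoring Functions, Choquet
Representations and Forecast Rankings,'' {\em Journal of the Royal
Statistical Society, Ser.~B}, 78, 505--562.

\item Farooq, M., and Steinwart, I. (2019), ``Learning Rates for
Kernel-Based Expectile Regression,'' {\em Machine Learning}, 108,
203--227.

\item Fissler, T., and Ziegel, J.~F. (2016), ``Higher Order
Elicitability and Osband's Principle,'' {\em Annals of Statistics},
44, 1680--1707.

\item Frongillo, R., and Kash, I.~A. (2015), ``Vector-Valued Property
Elicitation,'' {\em Proceedings of Machine Learning Research}, 40,
710--727.

\item Gneiting, T. (2011), ``Making and Evaluating Point Forecasts,''
{\em Journal of the American Statistical Association}, 106, 746--762;
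arXiv:0912.0902.

\item Grant, K., and Gneiting, T. (2013), ``Consistent Scoring
Functions for Quantiles,'' {\em IMS Collections}, 9, 163--173.

\item Myerson, R.~B. (1981), ``Optimal Auction Design,'' {\em
Mathematics of Operations Research}, 6, 58--73.

\item Newey, W.~K., and Powell, J.~L. (1987), ``Asymmetric Least
Squares Estimation and Testing,'' {\em Econometrica}, 55, 819--847.

\item Osband, K.~H. (1985), ``Providing Incentives for Better Cost
Forecasting,'' Ph.D.~thesis, University of California, Berkeley.

\item Pruss, A.~R. (2026), ``A Simple Integral Representation of
Single-Event Scoring Rules,'' arXiv:2603.00750.

\item Saerens, M. (2000), ``Building Cost Functions Minimizing to Some
Summary Statistics,'' {\em IEEE Transactions on Neural Networks}, 11,
1263--1271.

\item Savage, L.~J. (1971), ``Elicitation of Personal Probabilities
and Expectations,'' {\em Journal of the American Statistical
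Association}, 66, 783--801.

\item Schervish, M.~J., Kadane, J.~B., and Seidenfeld, T. (2012),
``Characterization of Proper and Strictly Proper Scoring Rules for
Quantiles,'' Preprint, Carnegie Mellon University.

\item Steinwart, I., Pasin, C., Williamson, R.~C., and Zhang, S.
(2014), ``Elicitation and Identification of Properties,'' {\em
Proceedings of Machine Learning Research}, 35, 482--526.

\item Taggart, R.~J. (2022), ``Point Forecasting and Forecast
Evaluation With Generalized Huber Loss,'' {\em Electronic Journal of
Statistics}, 16, 201--231.

\item Thomson, W. (1979), ``Eliciting Production Possibilities From a
Well-Informed Manager,'' {\em Journal of Economic Theory}, 20,
360--380.

\end{list}

\end{document}
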